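\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\Q{\mathsf{Q}}
\def\B{\mathsf{B}}
\def\eps{\varepsilon}

\title[Induced subquivers and the Laurent phenomenon]{The Laurent phenomenon implies that induced subquivers inherit maximal green sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of Muller's theorem that maximal green sequences pass to induced subquivers, and hence of his result that the first quiver in Figure \ref{fig: 223} has no maximal green sequence although the last one does. The proof sets some frozen variables to zero and asks when an exchange binomial can divide a monomial. Its only outside input is the Laurent phenomenon. The sign coherence of $c$-vectors is not assumed; it follows from the same lemma, applied to the empty subquiver.
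\end{abstract}

\maketitle

\begin{figure}[h!t]
\begin{tikzpicture}[v/.style={circle,draw,inner sep=.8mm},>=stealth]
\begin{scope}
  \node[v] (1) at (90:1) {$1$}; \node[v] (2) at (-30:1) {$2$}; \node[v] (3) at (210:1) {$3$};
  \draw[->] (1) to node[above right] {$2$} (2);
  \draw[->] (2) to node[below] {$2$} (3);
  \draw[->] (3) to node[above left] {$3$} (1);
\end{scope}
\draw[->,dashed] (1.5,.2) to node[above] {$\mu_2$} (2.5,.2);
\begin{scope}[xshift=4cm]
  \node[v] (1) at (90:1) {$1$}; \node[v] (2) at (-30:1) {$2$}; \node[v] (3) at (210:1) {$3$};
  \draw[->] (2) to node[above right] {$2$} (1);
  \draw[->] (3) to node[below] {$2$} (2);
  \draw[->] (1) to node[above left] {$1$} (3);
\end{scope}
\draw[->,dashed] (5.5,.2) to node[above] {$\mu_3$} (6.5,.2);
\begin{scope}[xshift=8cm]
  \node[v] (1) at (90:1) {$1$}; \node[v] (2) at (-30:1) {$2$}; \node[v] (3) at (210:1) {$3$};
  \draw[->] (2) to node[below] {$2$} (3);
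  \draw[->] (3) to node[above left] {$1$} (1);
\end{scope}
\end{tikzpicture}
\caption{Muller's example; labels on arrows are multiplicities}
\label{fig: 223}
\end{figure}

\section{Framed quivers and green sequences}

\subsection{Mutation}

We work with \textbf{quivers} that are finite and have no oriented cycles of length $1$ or $2$. Write $b_{ij}$ for the number of arrows $i\to j$ minus the number of arrows $j\to i$, and put $[a]_+=\max(a,0)$, applied entrywise to vectors. The \textbf{mutation} $\mu_k$ negates $b_{ij}$ when $k\in\{i,j\}$, and otherwise replaces it by
\begin{equation}\label{eq: b}
b_{ij}'=b_{ij}+[\eps b_{ik}]_+\,b_{kj}+b_{ik}\,[\eps b_{jk}]_+ .
\end{equation}
Here $\eps$ is either sign; both choices give the usual rule of \cite{FZ02}.

\subsection{$c$-vectors}

Fix a quiver $\Q$ with vertices $1,\dots,r$. Its \textbf{framing} has, for each $i$, an extra vertex $i'$ and an arrow $i\to i'$. The extra vertices are \textbf{frozen}: we never mutate at them. After any sequence of mutations of the framing, the \textbf{$c$-vector} of a vertex $j\in\{1,\dots,r\}$ is
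\[ c_j:=(b_{j1'},\dots,b_{jr'})\in\ZZ^r. \]
Initially, $c_j$ is the standard basis vector $e_j$. The vertex $j$ is \textbf{green} if $c_j\in\NN^r$ and \textbf{red} if $-c_j\in\NN^r$.

Call a sequence of mutations of the framing \textbf{admissible} if each mutation is at a vertex which is green or red at that moment. If $\eps c_k\in\NN^r$, then \eqref{eq: b} shows that $\mu_k$ acts on $c$-vectors by
\begin{equation}\label{eq: c}
c_k'=-c_k,\qquad c_j'=c_j+[\eps b_{jk}]_+\,c_k\quad(j\neq k).
\end{equation}
Hence, after an admissible sequence, the $c$-vectors form a basis of $\ZZ^r$.

\begin{rem}
The dual basis mutates by $g_k'=-g_k+\sum_j[\eps b_{jk}]_+g_j$, with the other $g_j$ unchanged. It is therefore the basis of $g$-vectors used in \cite{Mul16}, and the colors defined there agree with ours.
\end{rem}

\begin{rem}
The \emph{sign coherence} theorem \cite{DWZ10,GHKK18} says that every sequence is admissible. We will not use this, and we recover it in Corollary \ref{coro: sign}.
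\end{rem}

\subsection{Maximal green sequences}

The following notions are from \cite{Kel11} and \cite{Mul16}.

\begin{defn}
An admissible sequence is \textbf{green-to-red} if it ends with all of $1,\dots,r$ red. It is a \textbf{maximal green sequence} if, in addition, it only ever mutates at green vertices.
\end{defn}

The \textbf{$c$-vectors of a sequence} are the $c$-vectors of the mutated vertices, each recorded just before its mutation.

\subsection{Restriction to a subquiver}

Fix $V\subset\{1,\dots,r\}$, and let $\Q^\dagger$ be the \textbf{induced subquiver}, made of $V$ and all arrows of $\Q$ with both ends in $V$. We identify $\ZZ^V$ with the vectors in $\ZZ^r$ that vanish outside $V$. Our goal is the following theorem.

\begin{thm}[Muller]\label{thm: main}
Take an admissible sequence for $\Q$, and delete from its list of $c$-vectors those not in $\ZZ^V$. What remains is the list of $c$-vectors of an admissible sequence for $\Q^\dagger$, with the following properties.
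\begin{enumerate}
\item If the first sequence is green-to-red, so is the second.
\item If the first sequence is a maximal green sequence, so is the second.
\item If the first sequence opens with $\ell$ mutations at vertices of $V$, then the second opens with the same $\ell$ mutations.
\end{enumerate}
\end{thm}

Parts (2) and (3) are the main theorem of \cite{Mul16} (Theorem 1.4.1 in the arXiv version), and part (1) is its green-to-red counterpart there. The description by $c$-vectors is recorded in Keller's survey \cite{Kel19}. We draw the consequences for mutation invariance in Section \ref{section: counter}, and give the proof in Sections \ref{section: seeds} and \ref{section: proofs}.

\begin{rem}
Muller's proof rests on the existence and uniqueness of the scattering diagrams of \cite{GHKK18}, and on the identification of their reachable chambers with cones of $g$-vectors. Keller's proof \cite{Kel19} uses quivers with potential and torsion classes over Jacobi algebras. Liu and Pan \cite[Lemma 5.3]{LP24} extend the hereditary property to totally sign-skew-symmetric matrices, in a combinatorial framework which takes as given sign coherence, the tropical dualities, and the rule for changing the initial seed. The proof below needs none of these results. It uses only Theorem \ref{thm: laurent}, which has a short elementary proof.
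\end{rem}

\section{Failure of mutation invariance}\label{section: counter}

This section deduces Muller's counterexamples from Theorem \ref{thm: main}. The route is his, and the first two statements are well known \cite{BDP14,Mul16}.

\subsection{No oriented cycles}

\begin{prop}\label{prop: acyclic}
Every quiver without oriented cycles has a maximal green sequence.
\end{prop}
\begin{proof}
Number the vertices so that every arrow $i\to j$ has $i<j$, and mutate at $1,\dots,r$ in order. By induction, when its turn comes, $k$ is a source with $c_k=e_k$. So $\mu_k$ only reverses the arrows at $k$. It turns $c_k$ into $-e_k$ and fixes the other $c$-vectors.
\end{proof}

\subsection{Two vertices}

\begin{lemma}\label{lemma: rank2}
If $\Q$ consists of $b\geq2$ arrows $1\to2$, then no maximal green sequence for $\Q$ starts at vertex $2$.
\end{lemma}
\begin{proof}
After $\mu_2$, the following holds with $p=(1,b)$ and $q=(0,1)$: one vertex is green with $c$-vector $p$, the other is red with $c$-vector $-q$, the difference $p-q$ is in $\NN^2$, and the $b$ arrows point from the red vertex to the green one.

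In this situation there is one green mutation. It reverses the arrows and produces the $c$-vectors $-p$ and $bp-q$. Since
\[ (bp-q)-p=(b-2)p+(p-q)\in\NN^2, \]
the situation recurs with $(bp-q,\,p)$ in place of $(p,q)$. So green mutations never make both vertices red.
\end{proof}

\subsection{Three vertices}

Let $\Q_{a,b,c}$ be the oriented triangle $1\to2\to3\to1$ whose arrows have multiplicities $a,b,c$, in that order.

\begin{thm}[Muller]
No quiver $\Q_{a,b,c}$ with $a,b,c\geq2$ has a maximal green sequence.
\end{thm}
\begin{proof}
Suppose one exists and starts at $k$. Some vertex $j$ sends at least two arrows to $k$. Theorem \ref{thm: main} with $V=\{j,k\}$ then contradicts Lemma \ref{lemma: rank2}.
\end{proof}

\begin{coro}[Muller]
Having a maximal green sequence is not a mutation invariant.
\end{coro}
\begin{proof}
The quiver $\Q_{2,2,3}$ has none. Mutating it at $2$ and then $3$ gives a quiver without oriented cycles (Figure \ref{fig: 223}), which has one by Proposition \ref{prop: acyclic}.
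\end{proof}

More generally, when $a,b,c\geq2$, the quiver $\Q_{a,b,c}$ can be mutated to a quiver without oriented cycles exactly when $a^2+b^2+c^2-abc>4$ \cite[Theorem 1.1]{BBH11}. Each such triple is therefore a counterexample.

\section{Seeds and their monomials}\label{section: seeds}

\subsection{The Laurent phenomenon}

Let $K=\mathbb{Q}(x_1,\dots,x_r,y_1,\dots,y_r)$. The \textbf{initial seed} $t_0$ is the framing of $\Q$ together with the \textbf{cluster variables} $x_1,\dots,x_r$. A \textbf{seed} $t$ is anything obtained from $t_0$ by mutations, where $\mu_k$ mutates the quiver and replaces $x_k$ by $x_k'=P_k/x_k$, with
\[ P_k:=y^{[c_k]_+}\prod_{j=1}^r x_j^{[b_{kj}]_+}+y^{[-c_k]_+}\prod_{j=1}^r x_j^{[-b_{kj}]_+}. \]
All data in this formula are those of the seed being mutated. We write $x_{j,t}$, $c_{j,t}$, $P_{k,t}$ when the seed needs to be named. The cluster variables of any seed, together with the $y_i$, generate $K$, and so they are algebraically independent.

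\begin{thm}[Laurent phenomenon, {\cite{FZ02}, \cite[Proposition 11.2]{FZ03}}]\label{thm: laurent}
For any seeds $t$ and $u$, every cluster variable of $u$ lies in
\[ \ZZ[y_1,\dots,y_r][x_{1,t}^{\pm1},\dots,x_{r,t}^{\pm1}]. \]
\end{thm}
\noindent Note that the $y_i$ are not inverted. A textbook proof is in \cite[Section 3.3]{FWZ16}.

\subsection{Monomials}

A seed is \textbf{admissible} if it is reached from $t_0$ by an admissible sequence. For such a seed $t$ and $m\in\ZZ^r$, put
\[ X_t(m):=\prod_{j=1}^r x_{j,t}^{\,c_{j,t}\cdot m}. \]
Then $X_t$ is an isomorphism from $\ZZ^r$ to the group of Laurent monomials in the cluster variables of $t$. It sends the basis dual to the $c$-vectors to the cluster variables themselves.

Let $\B$ be the skew-symmetric matrix with $e_j\cdot\B e_i=b_{ij}$ in the quiver $\Q$. The point of the next lemma is that $X_{\mu_kt}$ is determined by $X_t$ and the vector $c_{k,t}$ alone.

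\begin{lemma}\label{lemma: X}
Let $t$ be admissible, let $c=c_{k,t}$, and suppose $n:=\eps c\in\NN^r$ for a sign $\eps$. Then
\begin{equation}\label{eq: X}
X_{\mu_kt}(m)=X_t(m)\,\bigl(1+y^nX_t(\B n)\bigr)^{-c\cdot m}.
\end{equation}
\end{lemma}
\begin{proof}
In every admissible seed, $b_{ij}=c_j\cdot\B c_i$ for $1\leq i,j\leq r$. Indeed, this holds in $t_0$, and substituting \eqref{eq: c} into the right side gives the mutation rule \eqref{eq: b}.

Now work in $t$. The identity gives $X_t(\B n)=\prod_jx_j^{\eps b_{kj}}$. With $M:=\prod_jx_j^{[\eps b_{jk}]_+}$, we therefore have
\[ x_kx_k'=P_k=M\,\bigl(1+y^nX_t(\B n)\bigr). \]
On the other hand, \eqref{eq: c} gives $X_{\mu_kt}(m)=X_t(m)\,\bigl(M/(x_kx_k')\bigr)^{c\cdot m}$.
\end{proof}

\begin{rem}
This computation is standard. The identity for $b_{ij}$ appears in \cite{NZ12}. Equation \eqref{eq: X} is the Fock--Goncharov factorization of a mutation \cite{FG09}, and it is also the wall-crossing formula of \cite{GHKK18,Mul16}.
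\end{rem}

\subsection{Setting frozen variables to zero}

For $f\in\ZZ[x,y]$, let $\overline f$ be the result of setting $y_i=0$ for all $i\notin V$. This extends to a ring homomorphism $f\mapsto\overline f$ from
\[ \mathcal O:=\{f/h \mid f,h\in\ZZ[x,y],\ \overline h\neq0\} \]
to $K$. An element $f\in\mathcal O$ with $\overline f\neq0$ is invertible in $\mathcal O$.

A \textbf{$V$-seed} is a seed $s$ reached from $t_0$ by an admissible sequence of mutations at vertices of $V$. Induction with \eqref{eq: b} and \eqref{eq: c} gives two facts.
\begin{itemize}
\item The vectors $c_{j,s}$ with $j\in V$ are the $c$-vectors obtained from $\Q^\dagger$ by the same mutations. In particular, they form a basis of $\ZZ^V$.
\item Consequently, neither the binomials $P_{j,s}$ with $j\in V$ nor the cluster variables of $s$ involve any $y_i$ with $i\notin V$.
\end{itemize}

\begin{defn}
An admissible seed $t$ \textbf{lies over} a $V$-seed $s$ if, for all $m\in\ZZ^r$,
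\[ X_t(m)\in\mathcal O\quad\text{and}\quad\overline{X_t(m)}=X_s(m). \]
\end{defn}
\noindent By the second fact above, every $V$-seed lies over itself.

\begin{ex}
Let $\Q$ be $1\to2$ and $V=\{1\}$. The maximal green sequence $2,1,2$ has $c$-vectors $(0,1)$, $(1,1)$, $(1,0)$. At $y_2=0$, the three new cluster variables become
\[ x_1/x_2,\qquad 1/x_2,\qquad (1+y_1x_2)/x_1. \]
The first two new seeds lie over $t_0$, and the third lies over $\mu_1t_0$.
\end{ex}

\begin{rem}
This specialization is the algebraic form of Muller's reduction of a scattering diagram, and it is Qin's \emph{freezing operator} \cite{Qin24}. Qin shows that freezing preserves localized cluster monomials, and the pairs $(t,s)$ above correspond to the \emph{$g$-pairs} of Cao and Li \cite{CL20}. Both papers derive these results from scattering diagrams, building on Muller's work. Here the logic runs the other way, and we study the specialization directly.
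\end{rem}

\section{Proofs}\label{section: proofs}

\subsection{A divisibility lemma}

Let $C(u)$ denote the set of non-negative integer combinations of the $c$-vectors of a seed $u$. The Laurent phenomenon enters only through the following lemma.

\begin{lemma}\label{lemma: key}
Let $t$ and $u$ lie over the same $V$-seed $s$, and let $c=c_{k,t}$. If $c\notin C(u)$, then $k$ is green or red in $t$, and $c\notin\ZZ^V$.
\end{lemma}
\begin{proof}
Since $c\notin C(u)$, some member $g$ of the basis dual to the $c$-vectors of $u$ has $d:=c\cdot g<0$. Then $z:=X_u(g)$ is a cluster variable of $u$. Abbreviate
\[ \xi_j:=x_{j,t},\qquad P:=P_{k,t},\qquad A:=\ZZ[y_1,\dots,y_r][\xi_j^{\pm1}\mid j\neq k]\subset\mathcal O. \]
Note that $P\in A$. Theorem \ref{thm: laurent} for $t$ gives a finite expansion with $a_e\in A$,
\[ z=\sum_{e\in\ZZ}a_e\,\xi_k^{\,e}=\sum_{e\in\ZZ}a_eP^e\,(\xi_k')^{-e},\qquad\text{where }\xi_k'=P/\xi_k. \]
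Theorem \ref{thm: laurent} for $\mu_kt$ says that each $a_eP^e$ also lies in $A$. As $d<0$, it follows that $P$ divides $a_d$ in $A$.

Now specialize. Since $t$ lies over $s$, the $\overline{\xi_j}$ form a basis of the group of Laurent monomials in the cluster variables of $s$. So the $\overline{\xi_j}$ and the $y_i$ with $i\in V$ are algebraically independent, and the image of $A$ is the Laurent polynomial ring
\[ \overline A=\ZZ[y_i\mid i\in V][\,\overline{\xi_j}^{\,\pm1}\mid j\neq k]. \]
Since $u$ lies over $s$ as well,
\[ \sum_e\overline{a_e}\;\overline{\xi_k}^{\,e}=\overline z=X_s(g)=\overline{X_t(g)}=\overline{\xi_k}^{\,d}\prod_{j\neq k}\overline{\xi_j}^{\,c_{j,t}\cdot g}. \]
Comparing coefficients of $\overline{\xi_k}^{\,d}$ shows that $\overline{a_d}$ is a unit of $\overline A$. Hence its divisor $\overline P$ is a unit, that is, a Laurent monomial in the $\overline{\xi_j}$ up to sign.

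The two terms of $P$ carry the factors $y^{[c]_+}$ and $y^{[-c]_+}$, which are distinct because $c\neq0$. For $\overline P$ to be a unit, one of these factors must equal $1$ and the other must specialize to $0$. The first condition says that $k$ is green or red, and the second says that $c\notin\ZZ^V$.
\end{proof}

\begin{rem}
The divisibility in the first paragraph is the usual test for being Laurent in two adjacent seeds \cite[Section 4]{BFZ05}. Cao and Li \cite[Section 3]{CL20} also set $y=0$ in the expansion of one cluster in another, with sign coherence and positivity as inputs.
\end{rem}

\subsection{Following a sequence of mutations}

Suppose $t$ lies over $s$. The vectors $c_{j,s}$ with $j\in V$ are in $\ZZ^V$, so Lemma \ref{lemma: key} applied to the pair $(s,t)$ gives
\begin{equation}\label{eq: cone}
c_{j,s}\in C(t)\quad\text{for all }j\in V.
\end{equation}

\begin{prop}\label{prop: step}
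Let $t$ lie over $s$, let $k$ be green or red in $t$, and let $c=c_{k,t}$.
\begin{enumerate}
\item If $c\notin\ZZ^V$, then $\mu_kt$ lies over $s$.
\item If $c\in\ZZ^V$, then $c=c_{j,s}$ for a unique $j\in V$, and $\mu_kt$ lies over $\mu_js$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $n=\pm c\in\NN^r$, and let $F=1+y^nX_t(\B n)\in\mathcal O$ be the factor in \eqref{eq: X}.

(1) Here $\overline{y^n}=0$, so $\overline F=1$, and the claim follows from \eqref{eq: X}.

(2) Lemma \ref{lemma: key} applied to the pair $(t,s)$ gives $c\in C(s)$. Since $c\in\ZZ^V$, this expresses $c$ as a sum of vectors $c_{j,s}$ with $j\in V$, repetitions allowed. By \eqref{eq: cone}, each summand is in turn a non-empty sum of $c$-vectors of $t$. But the $c$-vectors of $t$ are linearly independent, and $c$ is one of them. So there is only one summand, and $c=c_{j,s}$. The index $j$ is unique because the $c$-vectors of $s$ are distinct.

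In particular, $j$ is green or red in $s$, so $\mu_js$ is a $V$-seed. Moreover, $\overline F=1+y^nX_s(\B n)$ is non-zero, so $F$ is invertible in $\mathcal O$. Specializing \eqref{eq: X} for $(t,k)$ now gives exactly \eqref{eq: X} for $(s,j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $t_0,t_1,\dots,t_N$ be the seeds along the given sequence, and put $s_0=t_0$. Proposition \ref{prop: step} produces $V$-seeds $s_1,\dots,s_N$ such that $t_i$ lies over $s_i$. The $V$-seed stays put when the $c$-vector being mutated is not in $\ZZ^V$, and otherwise it mutates at the same $c$-vector. These mutations form the required admissible sequence for $\Q^\dagger$.

If every vertex of $t_N$ is red, then $C(t_N)\subset-\NN^r$, so every vertex of $V$ is red in $s_N$ by \eqref{eq: cone}. This proves (1). The color of a mutation is the sign of its $c$-vector, so (2) follows. Finally, if $t_i=s_i$ and the next mutation is at $k\in V$, then Proposition \ref{prop: step}(2) applies with $j=k$, and so $t_{i+1}=s_{i+1}$. This proves (3).
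\end{proof}

\subsection{The empty subquiver}

Taking $V=\emptyset$ shows that the restriction to admissible sequences cost nothing.

\begin{coro}[Sign coherence]\label{coro: sign}
Every sequence of mutations of the framing of $\Q$ is admissible.
\end{coro}
\begin{proof}
By induction on length, it suffices to show that each vertex $k$ of an admissible seed $t$ is green or red. Take $V=\emptyset$. By Proposition \ref{prop: step}(1), $t$ lies over $t_0$. If $c_{k,t}\in C(t_0)=\NN^r$, then $k$ is green. Otherwise, Lemma \ref{lemma: key} with $u=t_0$ shows that $k$ is green or red.
\end{proof}

\begin{rem}
Sign coherence was conjectured in \cite{FZ07} and first proved for quivers in \cite{DWZ10}; see \cite{BN26} for a recent account of its proofs. We have not found the deduction above in the literature.
\end{rem}

\end{document}
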